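# A short proof of the Du–Ji–Shen–Xu theorem on modular Nahm sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ji, Shen and Xu proved that three families of generalized Nahm sums of arbitrary rank, of indices $(2,\dots,2,1)$ and $(1,\dots,1,2)$, have product evaluations and are modular of explicit level. We prove all of these evaluations at once from a first-order recurrence, which comes from two reflection symmetries of a periodic sequence. The only $q$-series facts used are Euler's identity, the Durfee rectangle identity and Jacobi's triple product. The classical theta transformation law then gives the stated levels. It also gives a short proof of the associated vector-valued transformation formulas, with one sign corrected.

## 1. Introduction

### 1.1. The theorem

Let $\tau$ lie in the upper half-plane, and write
$$q^x=e^{2\pi i x\tau},\qquad (z;p)_n=\prod_{i=0}^{n-1}(1-zp^i),\qquad \langle z;p\rangle=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty .$$
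Fix $r\ge2$ and $\delta\in\{0,1\}$, and put
$$M=4r-1-2\delta .$$
For $\mathbf n\in\mathbb Z_{\ge0}^r$ and $1\le i\le r-1$, let
$$L_i=2(n_{i+1}+\dots+n_{r-1})+n_r,\qquad N_i=n_{i+1}+\dots+n_r .$$
Define the following quadratic and linear forms in $\mathbf n$, where $1\le j\le r$:
$$\begin{aligned}
Q&=n_1^2+n_1n_r+\tfrac\delta4n_r^2+\tfrac12\sum_iL_i^2, & b_0&=-\tfrac\delta2n_r, & b_j&=n_1-\delta n_r+\sum_{i\ge j}L_i,\\
Q^\vee&=\tfrac12n_1^2+n_1n_r+\tfrac\delta2n_r^2+\sum_iN_i^2, & b_0^\vee&=n_1+\sum_iN_i, & b_j^\vee&=-\delta n_r+\sum_{i\ge j}N_i .
\end{aligned}$$
For $0\le j\le r$, put
$$F_j(q)=\sum_{\mathbf n}\frac{q^{Q+b_j}}{(q^2;q^2)_{n_1}\cdots(q^2;q^2)_{n_{r-1}}(q;q)_{n_r}},\qquad
F_j^\vee(q)=\sum_{\mathbf n}\frac{(-1)^{\delta n_r}q^{Q^\vee+b_j^\vee}}{(q;q)_{n_1}\cdots(q;q)_{n_{r-1}}(q^2;q^2)_{n_r}} .$$

These are the sums of [DJSX], with the matrices and vectors written as forms. For $\delta=0$ they belong to the matrices $A$ and $A^\vee$ of that paper. For $\delta=1$ they belong to $B$ and $B^\vee$; the last family carries a sign.

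For an integer $J$, define
$$P_J(q)=\frac{\langle q^{2J};-q^M\rangle}{\langle q^2;q^4\rangle}+q^{\frac{3M-1}8-J}\,\frac{\langle q^{4J};q^{4M}\rangle}{\langle q;q^4\rangle},\qquad
P_J^\vee(q)=\frac{\langle q^J;q^{M/2}\rangle}{\langle q^{1/2};q^2\rangle},\qquad e_J=\frac{(M-4J)^2}{8M}.$$

**Theorem 1** ([DJSX, Theorems 1.5 and 1.12]). *For $1\le j\le r$ we have $F_j=P_j$ and $F_j^\vee=P_j^\vee$. Moreover,*
$$F_0=q^{(M-3)/8}P_{(M-1)/2},\qquad F_0^\vee=P^\vee_{(M-1)/2}.$$

In terms of $M$, the normalizing exponents of [DJSX] are
$$c_0=\frac{4-M}{8M},\quad c_0^\vee=\frac{(M-1)(M-4)}{16M},\qquad c_j=e_j,\quad c_j^\vee=\frac{e_j}2-\frac1{16}\quad(1\le j\le r).$$
Put $f_j(\tau)=q^{c_j}F_j(q)$ and $f_j^\vee(\tau)=q^{c_j^\vee}F_j^\vee(q)$.

**Theorem 2.** *For $0\le j\le r$, the functions $f_j(8M\tau)$ and $f_j^\vee(8M\tau)$ are modular functions for $\Gamma_1(128M^2)$. If $\delta=1$, then $f_j(8M\tau)$ is a modular function for $\Gamma_1(64M^2)$.*

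The cases $A$, $B$ and $A^\vee$ of Theorem 2 are exactly Theorems 1.1, 1.2 and 1.3 of [DJSX].

### 1.2. Previous work

Mizuno [Mi] studied Nahm sums for symmetrizable matrices and found the examples of ranks two and three. These were proved by Mizuno and by B. Wang and L. Wang [WW1, WW2, WW3], with one case going back to Warnaar (see [DJSX, Remark 1.4]). The identities for $A^\vee$ in every rank are due to Wang and Wang [WW2].

For the full theorem, the only proof I know is that of [DJSX]. It splits the sums for $A$ and $B$ by the parity of $n_r$ and evaluates the pieces separately. It uses nine Bailey pairs taken or derived from Slater's list [S], a lemma that changes the Bailey parameter, and multisum identities quoted from [WW2]. Modularity then follows from Robins's criterion [R] for generalized eta-quotients.

Chen and Yin [CY] have since expressed the remaining components of the associated vectors through Nahm sums. They also use Slater's pairs and the parity split.

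### 1.3. What is new

The contribution is the proof. Splitting by parity hides a first-order recurrence that links the even terms to the odd terms, and the case $j=0$ to the cases $j\ge1$. We derive this recurrence, equation (10) below, from the reflections $k\mapsto-k$ and $k\mapsto4-k$. The sign in the second reflection selects a family or its dual.

One calculation therefore covers all four families and all $j$. It needs no tabulated Bailey pair, no change of Bailey parameter and no previously known identity of Rogers–Ramanujan type. The theta series it produces also give the vector-valued transformation law without Gauss sums (Section 4).

Several ingredients are old. Iterating (5) below is the Bailey chain of Andrews [A2], in the symmetric form used by Paule [P]. Lemma 3(a), and its use to insert linear terms, is a variant of [BIS, Proposition 4.1]. Evaluating finite theta-like sums by recurrences goes back to Rogers and Schur. The even and odd parts of (11) and (12) amount to known Bailey pairs of types C and G, which the argument reproves.

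### 1.4. The $q$-series facts used

For $|p|<1$ we have Euler's identity and Jacobi's triple product [A1, Corollary 2.2 and Theorem 2.8]:
$$\sum_{t\ge0}\frac{p^{t(t-1)/2}z^t}{(p;p)_t}=(-z;p)_\infty, \tag{1}$$
$$\sum_{t\in\mathbb Z}(-1)^tp^{t(t+1)/2}z^{-t}=\langle z;p\rangle. \tag{2}$$
For integers $k,N\ge0$ we have the Durfee rectangle identities
$$\sum_{t=0}^N\frac{(p;p)_N}{(p;p)_t(p;p)_{N-t}}\,\frac{p^{t(t+k)}}{(p;p)_{t+k}}=\frac1{(p;p)_{N+k}},\qquad
\sum_{t\ge0}\frac{p^{t(t+k)}}{(p;p)_t(p;p)_{t+k}}=\frac1{(p;p)_\infty}. \tag{3}$$
To obtain (3), sort the partitions with at most $N+k$ parts (respectively, all partitions) by the largest rectangle with $t+k$ rows and $t$ columns in the diagram.

## 2. Proof of Theorem 1

All infinite sums below converge absolutely because of their Gaussian factors.

### Step 1. A finite theta sum

For an integer $x$, let $w(x)=1/(q^2;q^2)_{x/2}$ if $x$ is even and nonnegative, and $w(x)=0$ otherwise. Put
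$$K_n(k)=w(n-k)\,w(n+k).$$
This is even in $k$ and vanishes for $|k|>n$. Since $w(x-2)=(1-q^x)w(x)$ for every integer $x$,
$$K_{n-1}(k\pm1)=(1-q^{n\mp k})K_n(k). \tag{4}$$
Taking $p=q^2$, $\ell=|k|+2t$ and $n=|k|+2N$ in (3) gives
$$\sum_{\ell\ge0}q^{\ell^2/2}w(n-\ell)K_\ell(k)=q^{k^2/2}K_n(k),\qquad
\sum_{\ell\ge0}q^{\ell^2/2}K_\ell(k)=\frac{q^{k^2/2}}{(q^2;q^2)_\infty}. \tag{5}$$
For all other $n$, both sides of the first identity vanish.

Let $\varepsilon=\pm1$, and let $(\alpha_k)_{k\in\mathbb Z}$ satisfy
$$\alpha_{-k}=-\alpha_k,\qquad \alpha_{4-k}=\varepsilon\alpha_k. \tag{6}$$
Starting from $k=0$, such a sequence repeats the block
$$(0,\alpha_1,\alpha_2,\alpha_1,0,-\alpha_1,-\alpha_2,-\alpha_1)\ \text{ if }\varepsilon=1,\qquad (0,\alpha_1,0,-\alpha_1)\ \text{ if }\varepsilon=-1,$$
and the displayed parameters are arbitrary. Define
$$E_{m,v}(k)=\frac{m(k^2-1)}8-v(k-1),$$
$$S^m_n(s,v)=\sum_{k\in\mathbb Z}\alpha_kq^{E_{m,v}(k)}K_n(k-s),\qquad
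\Theta(m,v)=\frac1{(q^2;q^2)_\infty}\sum_{k\in\mathbb Z}\alpha_kq^{E_{m,v}(k)}. \tag{7}$$
Here $m>0$, $n$, $s$ and $v$ are integers.

### Step 2. The recurrence

**Lemma 3.** *Write $S_n=S_n^m$. For every $m$,*

(a) $S_n(1,0)=q^nS_n(1,1)$,

(b) $S_{n-1}(2,1)=(1-q^{2n})S_n(1,1)$.

*If $m=2v+1$, then also*

(c) $S_n(2,v+1)=\varepsilon q^{-1}S_n(2,v)$,

(d) $S_{n-1}(1,v)=(1-\varepsilon q^n)S_n(2,v)$.

*Proof.* Applying (4) term by term gives
$$S_{n-1}(s-1,v)=S_n(s,v)-q^{n-1+s}S_n(s,v+1), \tag{8}$$
$$S_{n-1}(s+1,v)=S_n(s,v)-q^{n+1-s}S_n(s,v-1). \tag{9}$$
The summand of $S_{n-1}(0,0)$ is odd in $k$, so this sum vanishes. Hence (8) at $(s,v)=(1,0)$ is (a). Then (9) at $(s,v)=(1,1)$ is (b).

If $m=2v+1$, then $E_{m,v+1}(4-k)=E_{m,v}(k)-1$. The substitution $k\mapsto4-k$ leaves $K_n(k-2)$ unchanged, and so gives (c). Then (8) at $s=2$ is (d). ∎

Take $m=3-2\delta$ and $v=1-\delta$, so that $m=2v+1$, and put
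$$X_n=S_n^{3-2\delta}(1,1),\qquad Y_n=S_n^{3-2\delta}(2,1-\delta).$$
Parts (b) and (d), together with (c) and (a) when $\delta=1$, give
$$\boxed{(1-q^{2n})X_n=(\varepsilon/q)^{\delta}\,Y_{n-1},\qquad(1-\varepsilon q^n)Y_n=q^{\delta(n-1)}X_{n-1}.} \tag{10}$$
This determines both sequences from $X_0=\alpha_1$ and $Y_0=q^{(1+2\delta)/8}\alpha_2$.

By (1),
$$u_n:=\sum_{t\ge0}\frac{q^{t^2+tn}}{(q^2;q^2)_t}=(-q^{n+1};q^2)_\infty,\qquad\text{so}\qquad u_{n-1}=(1+q^n)u_{n+1}.$$
We now choose the sequence $\alpha$. In each case, the formulas given have the correct initial values and satisfy (10) by the last relation.

**Case $\varepsilon=1$.** Take $\alpha_1=u_1$ and $\alpha_2=q^{-1/8}u_0$. Then
$$X_n=q^{\delta(n^2/4-n)}\frac{u_{n+1}}{(q;q)_n},\qquad Y_n=q^{\delta(n-1)^2/4}\frac{u_n}{(q;q)_n}. \tag{11}$$

**Case $\varepsilon=-1$.** Take $\alpha_1=u_0$; here $\alpha_2=0$. Then $X_{2n+1}=Y_{2n}=0$ and
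$$X_{2n}=(-1)^{\delta n}q^{\delta(n^2-2n)}\frac{u_{2n}}{(q^4;q^4)_n},\qquad Y_{2n+1}=(-1)^{\delta n}q^{\delta n^2}\frac{u_{2n+2}}{(q^4;q^4)_n}. \tag{12}$$

### Step 3. Summation

For a sequence $Z=(Z_n)$ and $1\le j\le r$, let
$$C_j[Z]=\sum_{\ell_1,\dots,\ell_{r-1}\ge0}q^{\frac12\sum_i\ell_i^2+\sum_{i\ge j}\ell_i}\;Z_{\ell_{r-1}}\prod_{i=1}^{r-2}w(\ell_i-\ell_{i+1}).$$
In each Nahm sum, the sum over $n_1$ is one of the series $u_n$. Comparing with (11) and (12), we get, for $1\le j\le r$,
$$\begin{aligned}
\varepsilon=1:&\qquad F_j(q)=C_j[X], & F_0(q)&=q^{-\delta/4}C_r[Y];\\
\varepsilon=-1:&\qquad F_j^\vee(q^2)=C_j[X], & F_0^\vee(q^2)&=q^{-(r-1)/2}C_r[Y].
\end{aligned} \tag{13}$$
In the first line the substitution is $\ell_i=L_i$. In the second it is $\ell_i=2N_i$ for $X$ and $\ell_i=2N_i+1$ for $Y$.

Since $E_{m,v}(k)+\frac12(k-s)^2=E_{m+4,v+s}(k)+\frac12(s-1)^2$, the identities (5) give
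$$\begin{aligned}
\sum_{\ell\ge0}q^{\ell^2/2}w(n-\ell)\,S^m_\ell(s,v)&=q^{(s-1)^2/2}S_n^{m+4}(s,v+s),\\
\sum_{\ell\ge0}q^{\ell^2/2}S^m_\ell(s,v)&=q^{(s-1)^2/2}\,\Theta(m+4,v+s).
\end{aligned}$$
Sum over $\ell_{r-1},\dots,\ell_2$ in turn with the first formula, and over $\ell_1$ with the second. These $r-1$ summations raise $m$ from $3-2\delta$ to $M$.

For $C_r[Y]$ we have $s=2$. Each summation contributes $q^{1/2}$, and $v$ rises from $1-\delta$ to $2r-1-\delta=(M-1)/2$.

For $C_j[X]$ we have $s=1$ and start at $v=1$. As long as $i\ge j$, the factor $q^{\ell_i}$ lowers $v$ to $0$ by Lemma 3(a), and the summation over $\ell_i$ restores it to $1$. The remaining $j-1$ summations raise $v$ to $j$. Hence
$$C_j[X]=\Theta(M,j),\qquad C_r[Y]=q^{(r-1)/2}\,\Theta\!\left(M,\tfrac{M-1}2\right). \tag{14}$$

### Step 4. The products

We have
$$E_{M,J}(2t+1)=M\,\frac{t(t+1)}2-2Jt,\qquad E_{M,J}(4t+2)=4M\,\frac{t(t+1)}2-4Jt+\frac{3M}8-J,$$
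and
$$\frac{u_0}{(q^2;q^2)_\infty}=\frac1{\langle q;q^4\rangle},\qquad\frac{u_1}{(q^2;q^2)_\infty}=\frac1{\langle q^2;q^4\rangle}.$$

For $\varepsilon=1$, the nonzero coefficients are $\alpha_{2t+1}=(-1)^{t+t(t+1)/2}u_1$ and $\alpha_{4t+2}=(-1)^tq^{-1/8}u_0$. Thus (2) gives $\Theta(M,J)=P_J(q)$.

For $\varepsilon=-1$, they are $\alpha_{2t+1}=(-1)^tu_0$, and (2) gives $\Theta(M,J)=P_J^\vee(q^2)$.

Theorem 1 now follows from (13) and (14), since $\frac{r-1}2-\frac\delta4=\frac{M-3}8$. ∎

**Remark.** The companion identity [DJSX, Theorem 1.10] follows too. Take $\delta=0$ and $\varepsilon=1$. Equation (8) at $(s,v)=(2,0)$ and Lemma 3(a) give $S_n^3(2,0)=q^{n+1}Y_n+q^{n-1}X_{n-1}$. Apply $q^{-1}C_r$, and shift every $\ell_i$ by one in the last term. The result is that identity:
$$C_r[(q^nY_n)]+q^{(r-3)/2}\,C_1[(q^nX_n)]=q^{(r-3)/2}P_{2r-2}.$$

## 3. Proof of Theorem 2

### Theta quotients

Put $\Phi_J(\tau)=q^{e_J}P_J(q)$ and $\Phi_J^\vee(\tau)=q^{e_J/2-1/16}P_J^\vee(q)$. By Theorem 1, $f_j=\Phi_J$ and $f_j^\vee=\Phi_J^\vee$, where $J=j$ for $j\ge1$ and $J=(M-1)/2$ for $j=0$.

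Let
$$\vartheta_x(\tau)=\sum_{t\in\mathbb Z}(-1)^tq^{(t+x)^2/2}=q^{x^2/2}\langle q^{1/2-x};q\rangle .$$
We have $E_{M,J}(k)+e_J=2M(k/4-J/M)^2$. Sorting the terms of $P_J=\Theta(M,J)$ by $k$ modulo $4$ gives the first formula below, and the second is immediate from the product:
$$\Phi_J=\frac{\vartheta_{\frac14-\frac JM}(4M\tau)+\vartheta_{\frac34-\frac JM}(4M\tau)}{\vartheta_0(4\tau)}+\frac{\vartheta_{\frac12-\frac JM}(4M\tau)}{\vartheta_{\frac14}(4\tau)},\qquad
\Phi_J^\vee=\frac{\vartheta_{\frac12-\frac{2J}M}(M\tau/2)}{\vartheta_{\frac14}(2\tau)}. \tag{15}$$
The denominators have no zeros in the upper half-plane, by their product forms.

### The transformation law

Let $\theta(z,\tau)=\sum_te^{\pi it^2\tau+2\pi itz}$. We use the following case of its classical transformation law [Mu, Chapter I, Theorem 7.1]. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ has $b,c$ even, $c>0$ and $d\equiv1\pmod8$, then
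$$\theta\Big(\frac z{c\tau+d},\gamma\tau\Big)=\Big(\frac c{|d|}\Big)(c\tau+d)^{1/2}e^{\pi icz^2/(c\tau+d)}\,\theta(z,\tau),$$
with the Jacobi symbol and the principal square root. Put
$$\phi_{x,y}(\tau)=e^{\pi ix(x\tau+y)}\theta(x\tau+y,\tau)=\sum_{t\in\mathbb Z}e^{\pi i(t+x)^2\tau+\pi iy(2t+x)},$$
so that $\phi_{x,1/2}=e^{\pi ix/2}\vartheta_x$. With $z=(c\tau+d)(x\gamma\tau+y)$, the law reads
$$\phi_{x,y}(\gamma\tau)=\Big(\frac c{|d|}\Big)(c\tau+d)^{1/2}\phi_{ax+cy,\;bx+dy}(\tau). \tag{16}$$
Shifting $t$ shows that, for integers $\lambda$ and $\mu$,
$$\phi_{x+\lambda,\,y+\mu}=e^{\pi i(\mu x-\lambda y-\lambda\mu)}\phi_{x,y}. \tag{17}$$

**Lemma 4.** *Let $h$ be a positive multiple of $4$, let $hx\in2\mathbb Z$, and let $\gamma\in\Gamma_1(2h)$ have $c>0$. Then*
$$\vartheta_x(h\gamma\tau)=\Big(\frac c{|d|}\Big)(c\tau+d)^{1/2}\,e^{\pi i\left(bhx^2-\frac c{4h}\right)}\,\vartheta_x(h\tau).$$

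*Proof.* Apply (16) with $y=\frac12$ to the matrix $\left(\begin{smallmatrix}a&hb\\c/h&d\end{smallmatrix}\right)$ at the point $h\tau$. Since $|d|\equiv\pm1\pmod{2h}$, quadratic reciprocity gives $\big(\frac h{|d|}\big)=1$. So the Jacobi symbol equals $\big(\frac c{|d|}\big)$.

The pair $(x,\frac12)$ is shifted by
$$\lambda=(a-1)x+\frac c{2h}\in\mathbb Z,\qquad \mu=hbx+\frac{d-1}2\in2\mathbb Z .$$
Both $(a-1)x$ and $(d-1)x$ lie in $4\mathbb Z$, so (17) gives the stated exponential. ∎

### Invariance

Replace $\tau$ by $8M\tau$ in (15), and let $\gamma\in\Gamma_1(64M^2)$ have $c>0$. Lemma 4 applies to every theta function that occurs. The Jacobi symbol and the square root cancel in each quotient.

In $\Phi_J(8M\tau)$, the numerators have $h=32M^2$ and $x\in\frac1{4M}\mathbb Z$, and the denominators have $h=32M$ and $x\in\frac14\mathbb Z$. Every $hx^2$ is even. So $\gamma$ multiplies the function by
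$$\exp\Big(\pi i\,\frac{c(M-1)}{128M^2}\Big).$$
This is $1$ if $128M^2\mid c$. If $\delta=1$, then $4\mid M-1$, and it is $1$ for all the $\gamma$ under consideration.

In $\Phi_J^\vee(8M\tau)$, the numerator has $h=4M^2$ and $hx^2=(M-4J)^2$, and the denominator has $h=16M$ and $hx^2=M$. Both values of $hx^2$ are odd, so the factors involving $b$ cancel. The multiplier is
$$\exp\Big(\pi i\,\frac{c(M-4)}{64M^2}\Big),$$
which is $1$ if $128M^2\mid c$.

The matrices with $c>0$ generate $\Gamma_1(N)$, so the invariance in Theorem 2 follows.

### The cusps

The series for $\phi_{x,y}$ and Poisson summation give
$$\phi_{x,y}(\tau+1)=e^{-\pi ix/2}\phi_{x,\,x+y+1/2}(\tau),\qquad \phi_{x,y}(-1/\tau)=\sqrt{-i\tau}\,\phi_{y,-x}(\tau). \tag{18}$$
For $\gamma\in SL_2(\mathbb Z)$ and rational $h>0$, write $h\gamma\tau=\gamma'(\kappa\tau+\nu)$ with $\gamma'\in SL_2(\mathbb Z)$, $\kappa\in\mathbb Q_{>0}$ and $\nu\in\mathbb Q$. For rational $x$, (18) then shows that $(c\tau+d)^{-1/2}\vartheta_x(h\gamma\tau)$ is a convergent power series in a root of $q$. Each quotient in (15) is therefore meromorphic at every cusp, also after $\tau\mapsto8M\tau$. This proves Theorem 2. ∎

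## 4. The vector-valued forms

This section is not needed for Theorems 1 and 2. It shows that (15) also gives the vector-valued results of [DJSX].

For $1\le j\le(M-1)/2$, put $x_j=(2j-1)/(2M)$ and $g_j=\Phi_{(M+1)/2-j}$. Define $g_j^\vee$ by
$$g_j^\vee(2\tau)=\tfrac12\,q^{\frac{(2j-1)^2-M}{8M}}\Big(p_j(q)+(-1)^{j(j-1)/2}p_j(-q)\Big),\qquad p_j(q)=\frac{\langle q^{(M+1)/2-j};q^M\rangle}{\langle q;q^4\rangle}. \tag{19}$$
Let $\mathbf g$ and $\mathbf g^\vee$ be the corresponding column vectors, and let $\Sigma$ be the matrix with entries
$$\Sigma_{jk}=\sqrt{\frac2M}\,\cos\frac{\pi(2j-1)(2k-1)}{2M}.$$
Let $\omega$ be the denominator of $(3M-1)/8$. If $\delta=0$, then $\omega=1$ for odd $r$ and $\omega=2$ for even $r$. If $\delta=1$, then $\omega=4$.

**Theorem 5.** *We have*
$$\mathbf g\Big(-\frac1{2\tau}\Big)=2\Sigma\,\mathbf g^\vee(\tau),\qquad \mathbf g^\vee\Big(-\frac1{2\tau}\Big)=\Sigma\,\mathbf g(\tau). \tag{20}$$
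*The vector $(\mathbf g,\mathbf g^\vee)$ transforms with weight zero under a representation of the group generated by $\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2\omega&1\end{smallmatrix}\right)$, and its components are meromorphic at all cusps. For $\omega=1$ this group is $\Gamma_0(2)$.*

For $\delta=0$ this gives [DJSX, Theorem 1.6]. For $\delta=1$ it gives [DJSX, Theorem 1.7] with one correction. The functions there are called $h_j$ and $h_j^\vee$, and the printed definition of $h_j^\vee$ lacks the factor $(-1)^{j(j-1)/2}$ in (19). This factor is necessary for (20), because $\Sigma$ is invertible and so (20) determines $\mathbf g^\vee$.

*Proof.* Put $R_\pm=q^{-1/16}/\langle\pm q^{1/2};q^2\rangle$. For odd $\ell$, put
$$\chi(\ell)=(-1)^{(\ell^2-1)/8}=\sqrt2\cos(\pi\ell/4).$$
Expand the numerator of $p_j$ by (2). Since $M$ is odd and $\chi(2j-1)=(-1)^{j(j-1)/2}$, definition (19) becomes
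$$g_j^\vee(\tau)=\frac12\sum_{\substack{t\in\mathbb Z\\ \ell=2Mt+2j-1}}(-1)^t\big(R_++\chi(\ell)R_-\big)q^{\ell^2/(16M)}. \tag{21}$$

The second formula in (18) says that
$$\vartheta_x(-1/\tau)=\sqrt{-i\tau}\sum_{\ell\text{ odd}}\cos(\pi\ell x)\,q^{\ell^2/8}.$$
In particular, by (2),
$$\vartheta_0(-2/\tau)=\frac{\sqrt{-2i\tau}}{R_-},\qquad \vartheta_{1/4}(-2/\tau)=\frac{\sqrt{-i\tau}}{R_+}.$$
The three numerators of $g_j$ in (15) have $x=x_j-\frac14$, $x_j+\frac14$ and $x_j$. Transforming them and adding the first two cosines gives
$$g_j\Big(-\frac1{2\tau}\Big)=\frac1{\sqrt{2M}}\sum_{\ell\text{ odd}}\cos(\pi\ell x_j)\big(R_++\chi(\ell)R_-\big)q^{\ell^2/(16M)}.$$
The terms with $M\mid\ell$ vanish. Every other odd $\ell$ is uniquely $\pm(2Mt+2k-1)$ with $1\le k\le(M-1)/2$, and then $\cos(\pi\ell x_j)=(-1)^t\cos(\pi(2k-1)x_j)$. Comparison with (21) proves the first formula in (20).

Next, with $\ell$ running over the odd residues modulo $2M$,
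$$(\Sigma^2)_{jk}=\frac1{2M}\sum_\ell\Big(\cos\frac{\pi\ell(j-k)}M+\cos\frac{\pi\ell(j+k-1)}M\Big).$$
Summing the geometric series gives $2\Sigma^2=I$, and the second formula in (20) follows.

By their product forms, $g_j$ is multiplied by a constant under $\tau\mapsto\tau+\omega$, and so is $g_j^\vee$ under $\tau\mapsto\tau+1$. The span of all the components is thus stable under $\tau\mapsto\tau\pm\omega$ and $\tau\mapsto-1/(2\tau)$. Hence it is stable under $\tau\mapsto\tau/(2\omega\tau+1)$. This gives the representation. (If the components are dependent, a constant invertible matrix turns the vector into a basis followed by zeros, and we add a trivial summand.)

Finally, $g_j^\vee$ is a linear combination of $U(\tau)$ and $U(\tau+1)$, where $U(\tau)=\vartheta_{x_j}(M\tau/2)/\vartheta_{1/4}(2\tau)$. So the cusp argument of Section 3 applies to every component. ∎
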